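\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\title{Free and Wired Boundary Conditions\\ for Matroids and Rigidity Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keep each element of a matroid independently with probability $p$. Whether an element is spanned by the others can be tested inside a bounded piece of the ground set, after either deleting everything outside the piece (the free test) or keeping all of it (the wired test). We show that, if pieces of size $n$ have connectivity $o(\sqrt{n\log\log n})$, then for \emph{every} $p\in(0,1)$ the two tests agree on all but a vanishing fraction of the elements. Hence the expected rank has no first-order transition. This threshold is sharp, and our bound on the disagreement is optimal up to a constant factor. The theorem needs no symmetry, and it covers the generic rigidity matroids of all graphs with an excluded minor.

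For rigidity percolation in $\RR^D$ on any $\ZZ^2$-periodic graph, including slabs of three-dimensional lattices, it follows that the free and wired rigid clusters coincide almost surely for every $p\in(0,1)$. The case of the triangular lattice at its critical probability was posed by Holroyd in 2001. We also show that the free and wired critical probabilities are equal on every $\ZZ^d$-periodic graph, for all $d$ and $D$.
\end{abstract}

\section{Introduction}

Rigidity percolation asks when a randomly diluted framework of bars and joints has an infinite rigid part. Rigidity is not a local property, since bars far away from two joints can fix the distance between them. A model on an infinite graph thus requires a boundary condition, and a basic question is whether this choice matters.

In this paper, we study the question for generic rigidity in $\RR^D$, where $D\geq1$ is arbitrary. A locally finite graph $G=(V,E)$ with $E\neq\emptyset$ is called \emph{$\ZZ^d$-periodic} if $\ZZ^d$ acts on it by automorphisms, freely on $V$ and with finitely many orbits. For $F\subseteq E$, the \emph{free closure} $\cl^0(F)$ is the set of vertex pairs spanned by a finite subset of $F$ in the generic $D$-dimensional rigidity matroid. The \emph{wired closure} is obtained by adding all distant edges:
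\[
\cl^1(F)=\bigcap_{X\subseteq E\text{ finite}}\cl^0\bigl(F\cup(E\setminus X)\bigr).
\]
A \emph{free cluster} (resp., \emph{wired cluster}) is a maximal clique of $\cl^0(F)$ (resp., $\cl^1(F)$).

Let $\omega\subseteq E$ contain each edge independently with probability $p$. We call $p\in(0,1)$ \emph{regular} if $\cl^0(\omega)=\cl^1(\omega)$ almost surely. Let $\theta^0(p)$ and $\theta^1(p)$ be the probabilities that a vertex lies in an infinite free cluster and in an infinite wired cluster, averaged over the vertex orbits. Put $p_c^i=\inf\{p\mid\theta^i(p)>0\}$, with $\inf\emptyset=1$. Finally, let $\varphi(p)$ be the limiting expected rank of $\omega$ per edge of $G$ in large boxes. Up to an additive constant, $-\varphi$ is the density of floppy modes. A point at which $\varphi$ is not differentiable is called a \emph{first-order transition}.

Holroyd~\cite{Hol01} introduced free and wired rigid clusters for the triangular lattice with $D=2$. He proved that $p_c^0=p_c^1$ and that the two kinds of clusters coincide away from this value. He left the critical value as an open problem.

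We prove the following two theorems on periodic graphs.

\begin{theorem}\label{thm:two}
Let $G$ be a $\ZZ^d$-periodic graph with $d\in\{1,2\}$, and let $D\geq1$. Then every $p\in(0,1)$ is regular, and $\varphi$ is continuously differentiable on $(0,1)$.
\end{theorem}

\begin{theorem}\label{thm:all}
Let $G$ be a $\ZZ^d$-periodic graph, where $d,D\geq1$ are arbitrary. Then $p\in(0,1)$ is regular if and only if $\varphi$ is differentiable at $p$. This holds for all but countably many $p$, and $p_c^0=p_c^1$.
\end{theorem}

Theorem~\ref{thm:two} answers Holroyd's question. It is derived from a statement on arbitrary finite matroids, which is our main result.

Let $M$ be a matroid on a finite set $E\neq\emptyset$, with rank function $r$ and closure operator $\cl$. The \emph{connectivity} of $X\subseteq E$ is $\lambda(X)=r(X)+r(E\setminus X)-r(E)$.

\begin{definition}[Hierarchy]
Let $\kappa\geq1$. A \emph{$\kappa$-hierarchy of depth $J$} is a sequence $\calP_0,\dots,\calP_J$ of partitions of $E$, each refining the next, such that every part of $\calP_j$ has at most $4^j$ elements and
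\[
\sum_{X\in\calP_j}\lambda(X)\leq\kappa\,2^{-j}|E|.
\]
\end{definition}

Informally, a part of size $n$ has connectivity at most $\kappa\sqrt n$ on average. Let $X_j(e)$ be the part of $\calP_j$ containing $e$, and let $\PP_p$ be the law of the random set $\omega\subseteq E$. We define
\begin{align*}
a_j(p)&=\frac1{|E|}\sum_{e\in E}\PP_p\Bigl[e\in\cl\bigl((\omega\cap X_j(e))-e\bigr)\Bigr],\\
\rho(p)&=\frac1{|E|}\sum_{e\in E}\PP_p\bigl[e\in\cl(\omega-e)\bigr],\\
b_j(p)&=\frac1{|E|}\sum_{e\in E}\PP_p\Bigl[e\in\cl\bigl((\omega\cup(E\setminus X_j(e)))-e\bigr)\Bigr].
\end{align*}
We call the events in the first and third lines the \emph{free test} and the \emph{wired test} at level $j$. The three events are nested, so $a_j\leq\rho\leq b_j$. The \emph{gap} $g_j=b_j-a_j$ is the expected fraction of elements on which the two tests disagree.

\begin{theorem}\label{thm:main}
For every matroid with a $\kappa$-hierarchy of depth $J\geq2$ and every $p\in(0,1)$,
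\[
g_J(p)\leq\frac{6\kappa}{\sqrt{p(1-p)\ln J}}.
\]
\end{theorem}

The next theorem gives a matching lower bound.

\begin{theorem}\label{thm:lower}
For every $\kappa\geq1$ and $J\geq2$, there is a matroid with a $\kappa$-hierarchy of depth $J$ such that
\[
g_J(1/2)\geq\min\Bigl\{\frac12,\ \frac{\kappa}{32\sqrt{\ln J}}\Bigr\}.
\]
\end{theorem}

Parts at level $J$ have size up to $n=4^J$, so $\ln J$ is of order $\log\log n$. Thus connectivity $o(\sqrt{n\log\log n})$ forces the gap to vanish, while connectivity $O(\sqrt{n\log\log n})$ does not.

\paragraph{Related works}
Generic rigidity percolation was studied numerically by Jacobs and Thorpe~\cite{JT95}, and Duxbury et al.~\cite{DJTM99} proposed the negative of the number of floppy modes as its free energy. Holroyd~\cite{Hol98} began the rigorous theory, and H\"aggstr\"om~\cite{Hag01,Hag03} proved uniqueness theorems for the infinite rigid component. The closest work to ours is~\cite{Hol01}, which treats one planar lattice with $D=2$. For $D=1$, rigidity is connectivity, and the relation between uniqueness and the differentiability of $\varphi$ is due to Aizenman, Kesten and Newman~\cite{AKN87}. For $D\geq2$, the rigidity transition can be discontinuous. This happens on trees~\cite{MDL97} and in sparse random graphs~\cite{Pel26}, and it is observed numerically on three-dimensional lattices~\cite{CT07}.

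Our proof rests on the idea of Imry and Ma~\cite{IM75} that, in two dimensions, fluctuations of the disorder in a region compete with the effect of its boundary. Aizenman and Wehr~\cite{AW90} made this rigorous for lattice spin systems. Rates given by a power of $\log\log$ were obtained by Chatterjee~\cite{Cha18} for the random field Ising model, and by Dario, Harel and Peled~\cite{DHP24} for general spin systems. Shifting the disorder by the inverse square root of the volume appears in~\cite{Cha18}, and earlier in~\cite{CCFS86}. Here the random set $\omega$ plays the role of the disorder, and the rank plays the role of the ground state energy. Our lower bound is a random field model on a tree, similar in spirit to the hierarchical model of~\cite{BK88}.

\paragraph{Applications}
A slab of any fixed thickness in a three-dimensional lattice is $\ZZ^2$-periodic. By Theorem~\ref{thm:two}, it has no first-order rigidity transition in $\RR^3$, whatever happens in the full lattice. If a $\ZZ^2$-periodic graph is itself rigid, we also find that its infinite cluster is unique whenever it exists, and that $\theta^0=\theta^1$ is continuous on $(0,1)$ except possibly from the left at the critical probability (Corollary~\ref{cor:theta}).

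Theorem~\ref{thm:main} applies to finite graphs without any periodic structure. For the rigidity matroids of $K_h$-minor-free graphs, it gives a modulus of continuity for $\rho$ at $p$ that depends only on $h$, $D$ and $p$ (Corollary~\ref{cor:minor}). No degree bound is required.

If $M$ is the column matroid of a parity-check matrix and $\omega$ is the set of erased symbols, then $\rho$ is the EXIT function of the code on the erasure channel. Suppose that the symbols form a square grid, that each check has bounded diameter, and that each symbol is in boundedly many checks. Then dyadic squares form an $O(1)$-hierarchy. Hence, over any field, the EXIT functions of such codes cannot develop a jump in $(0,1)$ as the length grows (Corollary~\ref{cor:modulus}).

\paragraph{Organization and proof overview}
Section~\ref{sec:pre} collects the facts we use on rigidity and on product measures.

In Section~\ref{sec:main}, we prove Theorem~\ref{thm:main}. The integral of the gap over $p$ equals the total connectivity of the parts per element. Hence, in parts of size $n$, raising $p$ by $O(1/\sqrt n)$ makes the free test succeed almost as often as the wired test did. Such a change of density also occurs by chance, with a probability that does not depend on $n$. Consequently, as long as the gap is large, the success probability of the free test at the \emph{original} $p$ rises by a fixed amount every few levels. This can happen only a bounded number of times.

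In Section~\ref{sec:minor}, we construct hierarchies for graphs with small separators. In Section~\ref{sec:periodic}, we pass to infinite graphs and prove Theorems~\ref{thm:two} and~\ref{thm:all}. In Section~\ref{sec:lower}, we prove Theorem~\ref{thm:lower} using flows in a tree whose capacities are just large enough to absorb the fluctuations.

\section{Preliminaries}\label{sec:pre}

We refer to~\cite{Oxl11} for matroid terminology. We write $F+e$ and $F-e$ for $F\cup\{e\}$ and $F\setminus\{e\}$.

Let $V$ be a finite or countable set. Choose points $z_v\in\RR^D$, $v\in V$, whose coordinates are algebraically independent over $\mathbb{Q}$. The \emph{row} of a pair $uv$ is the vector in $(\RR^D)^V$ that equals $z_u-z_v$ at $u$, equals $z_v-z_u$ at $v$, and is zero elsewhere. Linear dependence among finitely many rows defines the \emph{generic rigidity matroid}. This matroid does not depend on the choice of the points, so it is invariant under permutations of $V$. We say that $u$ and $v$ are \emph{linked} in $F$ if $uv\in\cl^0(F)$.

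The following gluing property is standard (see, e.g.,~\cite{GSS93}).

\begin{proposition}\label{prop:glue}
If two cliques of $\cl^0(F)$ share at least $D$ vertices, then their union is a clique of $\cl^0(F)$.
\end{proposition}

Taking intersections, the same holds for $\cl^1(F)$.

For a graph $(V,E)$ and a finite set $X\subseteq E$, let $\partial X$ be the set of vertices incident to both $X$ and $E\setminus X$. In the rigidity matroid on $E$, $\lambda(X)$ is the dimension of the intersection of the row spaces of $X$ and $E\setminus X$. We take this as the definition when $E$ is infinite. Every vector in this intersection is supported on $\partial X$, and so
\begin{equation}\label{eq:boundary}
\lambda(X)\leq D|\partial X|.
\end{equation}

We need two known facts on product measures, and we include their short proofs. The first is called the area theorem in coding theory~\cite{AKB04}.

\begin{lemma}\label{lmm:area}
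Let $N$ be a matroid on a finite set $X$. Then
\[
\EE_p[r_N(\omega)]=\int_0^p\sum_{e\in X}\PP_q\bigl[e\notin\cl_N(\omega-e)\bigr]\,dq.
\]
\end{lemma}
\begin{proof}
Give each element its own probability. The expected rank is affine in the probability of $e$, with slope $\EE[r_N(\omega+e)-r_N(\omega-e)]=\PP[e\notin\cl_N(\omega-e)]$. The formula follows from the chain rule.
\end{proof}

\begin{lemma}\label{lmm:tilt}
Let $\calE$ be an event determined by at most $n$ elements. Let $p\in(0,1)$, $q\in[0,1]$, and $x=\frac{n(q-p)^2}{p(1-p)}$. Then
\begin{description}
\item[(i)] $\PP_q[\calE]^2\leq \exp(x)\,\PP_p[\calE]$, and
\item[(ii)] $(\PP_q[\calE]-\PP_p[\calE])^2\leq \exp(x)-1$.
\end{description}
\end{lemma}
\begin{proof}
Let $L$ be the density of $\PP_q$ with respect to $\PP_p$ on these elements. Then $\EE_p[L]=1$ and
\[
\EE_p[L^2]\leq\Bigl(1+\frac{(q-p)^2}{p(1-p)}\Bigr)^n\leq\exp(x).
\]
Apply the Cauchy--Schwarz inequality to $\EE_p[L\mathbf 1_{\calE}]$ and to $\EE_p[(L-1)\mathbf 1_{\calE}]$.
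\end{proof}

\section{Bounding the gap between the two tests}\label{sec:main}

In this section, $M$ is a finite matroid with a $\kappa$-hierarchy of depth $J$. Both tests at level $j$ are increasing events determined by at most $4^j$ elements. In particular, $a_j(p)$ and $b_j(p)$ are non-decreasing in $p$. As $j$ grows, the event of the free test grows and the event of the wired test shrinks. Thus $a_j(p)$ is non-decreasing in $j$, and $g_j(p)$ is non-increasing in $j$.

We first compare the two tests at different values of $p$.

\begin{lemma}\label{lmm:shift}
For $0\leq j\leq J$ and $0\leq p<q\leq1$,
\[
a_j(q)\geq b_j(p)-\frac{\kappa2^{-j}}{q-p}.
\]
\end{lemma}
\begin{proof}
For $X\in\calP_j$, the free test is the closure test in the restriction $M|X$. The wired test is the closure test in the contraction $M/(E\setminus X)$. The ranks of these two matroids differ by $\lambda(X)$. Apply Lemma~\ref{lmm:area} with upper limit $1$ to both, and sum over $X$. This gives
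\begin{equation}\label{eq:integral}
\int_0^1g_j(t)\,dt=\frac1{|E|}\sum_{X\in\calP_j}\lambda(X)\leq\kappa2^{-j}.
\end{equation}
The integrand is non-negative, and it is at least $b_j(p)-a_j(q)$ on $[p,q]$.
\end{proof}

The next lemma is the main step. It compares different levels at a single value of $p$.

\begin{lemma}\label{lmm:gain}
Let $p\in(0,1)$, and suppose that $\epsilon=g_J(p)>0$. Put
\[
\sigma=\sqrt{p(1-p)},\qquad K=\frac{4\kappa}{\epsilon\sigma},\qquad s=\lceil2\log_2K\rceil.
\]
Then, for every $j$ with $s\leq j\leq J$,
\[
a_j(p)-a_{j-s}(p)\geq\frac{\epsilon^2}{4}\exp(-K^2).
\]
\end{lemma}
\begin{proof}
Since $\kappa\geq1$, $\sigma\leq\frac12$ and $\epsilon\leq1$, we have $K\geq8/\epsilon$ and $K\geq4/\sigma$. Let $i=j-s$ and $q=p+K\sigma2^{-j}$. Since $2^j\geq K^2$,
\[
q-p\leq\frac\sigma K\leq\frac{\sigma^2}4<1-p,
\]
so $q<1$. Lemma~\ref{lmm:shift} gives
\begin{equation}\label{eq:top}
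a_j(q)\geq b_j(p)-\frac\epsilon4.
\end{equation}

At level $i$, the change from $p$ to $q$ has little effect. Indeed, $4^i(q-p)^2/\sigma^2=K^24^{-s}\leq K^{-2}$. By Lemma~\ref{lmm:tilt}(ii),
\begin{equation}\label{eq:bottom}
a_i(q)-a_i(p)\leq\sqrt{\exp(K^{-2})-1}\leq\frac{\sqrt2}K\leq\frac\epsilon4.
\end{equation}
Also, $b_j(p)-a_i(p)\geq g_j(p)\geq\epsilon$. Together with \eqref{eq:top} and \eqref{eq:bottom}, this shows that $a_j(q)-a_i(q)\geq\epsilon/2$.

Let $\calE_e$ be the event that $e$ passes the free test at level $j$ and fails it at level $i$. For every $t$, the average of $\PP_t[\calE_e]$ over $e\in E$ is $a_j(t)-a_i(t)$. The event $\calE_e$ is determined by $X_j(e)$, and $4^j(q-p)^2/\sigma^2=K^2$. Therefore
\begin{align*}
\frac{\epsilon^2}4&\leq\Bigl(\frac1{|E|}\sum_{e\in E}\PP_q[\calE_e]\Bigr)^2
\leq\frac1{|E|}\sum_{e\in E}\PP_q[\calE_e]^2&&\text{(by convexity)}\\
&\leq\exp(K^2)\bigl(a_j(p)-a_i(p)\bigr)&&\text{(by Lemma~\ref{lmm:tilt}(i))}.\qedhere
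\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\epsilon=g_J(p)>0$. We use the notation of Lemma~\ref{lmm:gain} and sum its conclusion over $j=s,2s,\dots,\lfloor J/s\rfloor s$. The left-hand sides add up to at most $1$, so
\[
\lfloor J/s\rfloor\leq\frac4{\epsilon^2}\exp(K^2)\leq\frac{K^2}{16}\exp(K^2).
\]
Since $K\geq8$, we have $s\leq K$. Hence
\[
J\leq s(\lfloor J/s\rfloor+1)\leq K^3\exp(K^2)\leq\exp(2K^2).
\]
Thus $\ln J\leq32\kappa^2/(\epsilon\sigma)^2$, which gives $\epsilon\leq6\kappa/(\sigma\sqrt{\ln J})$.
\end{proof}

By Lemma~\ref{lmm:area}, $1-\rho(p)$ is the derivative of $\EE_p[r(\omega)]/|E|$. We obtain a modulus of continuity for it that does not depend on $|E|$.

\begin{corollary}\label{cor:modulus}
Let $J\geq2$, $p\in(0,1)$ and $q\in[0,1]$. If $|q-p|\leq16^{-J}$, then
\[
|\rho(q)-\rho(p)|\leq\frac{6\kappa}{\sqrt{p(1-p)\ln J}}+4^{-J}.
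\]
\end{corollary}
\begin{proof}
On $4^J$ elements, $\PP_p$ and $\PP_q$ can be coupled so that they differ with probability at most $4^J|q-p|\leq4^{-J}$. Hence $a_J(p)-4^{-J}\leq\rho(q)\leq b_J(p)+4^{-J}$. Since $a_J(p)\leq\rho(p)\leq b_J(p)$, Theorem~\ref{thm:main} gives the claim.
\end{proof}

\section{Constructing hierarchies from separators}\label{sec:minor}

Let $c\geq1$. We call a finite graph \emph{$c$-splittable} if every edge set $X$ with $|X|\geq2$ has a partition into two sets, each of size at most $2|X|/3$, such that at most $c\sqrt{|X|}$ vertices are incident to both.

\begin{lemma}\label{lmm:split}
The $D$-dimensional rigidity matroid of a $c$-splittable graph has a $14cD$-hierarchy of every depth.
\end{lemma}
\begin{proof}
Split $E$ recursively until only singletons remain. Let $\calP_j$ consist of the maximal sets of size at most $4^j$ that occur. These partitions are nested, and $\calP_j$ results from splitting exactly the sets of size greater than $4^j$.

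For a non-isolated vertex $v$, let $m_v$ be the number of parts of $\calP_j$ incident to $v$. Then $\sum_{X\in\calP_j}|\partial X|\leq2\sum_v(m_v-1)$. Splitting a set $X$ contributes at most $c\sqrt{|X|}$ to $\sum_v(m_v-1)$.

Put $n_i=4^j(3/2)^i$. The sets in the recursion whose sizes lie in $(n_i,n_{i+1}]$ are pairwise disjoint, so there are at most $|E|/n_i$ of them. Hence
\[
\sum_v(m_v-1)\leq\sum_{i\geq0}\frac{|E|}{n_i}\,c\sqrt{n_{i+1}}\leq7c\,2^{-j}|E|.
\]
The lemma now follows from \eqref{eq:boundary}.
\end{proof}

\begin{corollary}\label{cor:minor}
For the $D$-dimensional rigidity matroid of any $K_h$-minor-free graph, Theorem~\ref{thm:main} and Corollary~\ref{cor:modulus} apply for every $J\geq2$ with $\kappa=28Dh^{3/2}$.
\end{corollary}
\begin{proof}
A $K_h$-minor-free graph on $n$ vertices has tree-width at most $h^{3/2}\sqrt n$~\cite{AST90}, and branch-width is at most tree-width plus one~\cite{RS91}. Hence an edge set $X$ with $|X|\geq2$ has a branch-decomposition of width at most $h^{3/2}\sqrt{2|X|}+1\leq2h^{3/2}\sqrt{|X|}$. Some edge of the underlying ternary tree has at most $2|X|/3$ leaves on each side. Thus the graph is $2h^{3/2}$-splittable, and we can apply Lemma~\ref{lmm:split}.
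\end{proof}

\section{Comparing free and wired clusters}\label{sec:periodic}

In this section, $G=(V,E)$ is a $\ZZ^d$-periodic graph. Since $\ZZ^d$ is torsion-free, it also acts freely on $E$. We may therefore write $V=\ZZ^d\times\{1,\dots,\nu\}$ and $E=\ZZ^d\times\{1,\dots,\mu\}$, where the positions of an edge and of its endpoints are at bounded distance.

A \emph{box of side $\ell$} is the set of the $\mu\ell^d$ edges positioned in a translate of $\{1,\dots,\ell\}^d$. By \eqref{eq:boundary}, there is a constant $C\geq1$, depending only on $G$ and $D$, such that every box $X$ of side $\ell$ satisfies
\begin{equation}\label{eq:box}
\lambda(X)\leq C\ell^{d-1}.
\end{equation}

Let $e_1,\dots,e_\mu$ represent the edge orbits, and put
\[
A(p)=\frac1\mu\sum_{i=1}^\mu\PP_p\bigl[e_i\in\cl^0(\omega-e_i)\bigr],\qquad
B(p)=\frac1\mu\sum_{i=1}^\mu\PP_p\bigl[e_i\in\cl^1(\omega-e_i)\bigr].
\]
Both functions are non-decreasing, and $A\leq B$. They involve only edges of $G$, but the next lemma shows that they control all pairs of vertices.

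\begin{lemma}\label{lmm:pairs}
A value $p\in(0,1)$ is regular if and only if $A(p)=B(p)$.
\end{lemma}
\begin{proof}
Suppose that $A(p)<B(p)$. Then, for some edge $e$, the event $e\in\cl^1(\omega-e)\setminus\cl^0(\omega-e)$ has positive probability. It is independent of the event $e\notin\omega$, so $p$ is not regular.

Suppose that $A(p)=B(p)$. Then $\cl^0(\omega)\cap E=\cl^1(\omega)\cap E$ almost surely. For finite $F\subseteq E$, the law of $\omega\cup F$ is absolutely continuous with respect to that of $\omega$. Hence, almost surely,
\begin{equation}\label{eq:edges}
\cl^0(\omega\cup F)\cap E=\cl^1(\omega\cup F)\cap E\quad\text{for every finite }F\subseteq E.
\end{equation}

Assume that \eqref{eq:edges} holds and that some pair $f$ lies in $\cl^1(\omega)\setminus\cl^0(\omega)$. Since $\cl^1(\omega)\subseteq\cl^0(E)$, there is a minimal finite set $F\subseteq E$ with $f\in\cl^0(\omega\cup F)$, and $F\neq\emptyset$. Take $e\in F$ and put $\omega'=\omega\cup(F-e)$. Then $f\in\cl^0(\omega'+e)\setminus\cl^0(\omega')$. By the exchange property,
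\[
e\in\cl^0(\omega'+f)\setminus\cl^0(\omega').
\]
For every finite $X\subseteq E$, the set $\omega'\cup(E\setminus X)$ spans $f$, and so it spans $e$. Thus $e\in\cl^1(\omega')\setminus\cl^0(\omega')$, which contradicts \eqref{eq:edges}.
\end{proof}

\begin{lemma}\label{lmm:derivative}
The limit $\varphi(p)=\lim_{\ell\to\infty}\EE_p[r(\omega\cap X)]/|X|$, taken over boxes $X$ of side $\ell$, exists. At every $p\in(0,1)$, its left derivative is $1-A(p)$ and its right derivative is $1-B(p)$.
\end{lemma}
\begin{proof}
For a box $X$ of side $\ell$, let $a_X(p)$ and $b_X(p)$ be the averages over $e\in X$ of the probabilities of
\[
e\in\cl^0\bigl((\omega\cap X)-e\bigr)\quad\text{and}\quad e\in\cl^0\bigl((\omega\cup(E\setminus X))-e\bigr),
\]
respectively. By translation invariance, $a_X\leq A\leq B\leq b_X$. Apply Lemma~\ref{lmm:area} to the rows of $X$, and to the same rows modulo the span of $E\setminus X$. By \eqref{eq:box},
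\[
\int_0^1\bigl(b_X(q)-a_X(q)\bigr)\,dq=\frac{\lambda(X)}{|X|}\leq\frac C\ell.
\]
Letting $\ell\to\infty$, we find that $A=B$ almost everywhere and that $a_X\to A$ in $L^1[0,1]$. Lemma~\ref{lmm:area} then gives
\[
\varphi(p)=\int_0^p(1-A(q))\,dq=\int_0^p(1-B(q))\,dq.
\]

The event $e\in\cl^0(\omega-e)$ is an increasing union of increasing events, each determined by finitely many edges. So $A$ is a supremum of continuous non-decreasing functions, and it is left-continuous. The event $e\in\cl^1(\omega-e)$ is a decreasing intersection of such events, so $B$ is right-continuous. The two integral formulas now give the one-sided derivatives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The equivalence follows from Lemmas~\ref{lmm:pairs} and~\ref{lmm:derivative}. Since $A$ is non-decreasing, $\varphi$ is concave, so it is differentiable outside a countable set. Outside this set, $\theta^0=\theta^1$. Both functions are non-decreasing, and hence $p_c^0=p_c^1$.
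\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Choose an integer $j_0\geq0$ with $4^{j_0}\geq\mu$, and fix $J\geq\max\{2,j_0\}$. For $n\geq J$, let $M_n$ be the rigidity matroid on a box $E_n$ of side $2^n$. For $j<j_0$, let $\calP_j$ be the partition of $E_n$ into singletons. For $j_0\leq j\leq J$, let $\calP_j$ be its partition into boxes of side $2^{j-j_0}$.

Since $d\leq2$, the parts of $\calP_j$ have at most $4^j$ elements. This is the only place where the dimension is used. By \eqref{eq:box}, the partitions form a $\kappa$-hierarchy with $\kappa=2^{j_0}C$. Note that $\kappa$ depends on neither $n$ nor $J$.

Clearly, $a_J(p)\leq A(p)$ in $M_n$. To bound $b_J(p)$, consider a box $X$ of side $2^{J-j_0}$. There are finitely many pairs $(e,F)$ with $e\in X$ and $F\subseteq X$. Hence there is a finite set $Y\subseteq E\setminus X$ such that, for all these pairs,
\[
e\in\cl^0\bigl(F\cup(E\setminus X)\bigr)\iff e\in\cl^0(F\cup Y).
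\]
For all but an $o(1)$ fraction of the parts of $\calP_J$, as $n\to\infty$, the corresponding translate of $Y$ lies in $E_n$. Thus $b_J(p)\geq B(p)-o(1)$. Theorem~\ref{thm:main} now gives
\[
B(p)-A(p)\leq\frac{6\kappa}{\sqrt{p(1-p)\ln J}}.
\]
Since $J$ is arbitrary, $A(p)=B(p)$. By Lemmas~\ref{lmm:pairs} and~\ref{lmm:derivative}, $p$ is regular and $\varphi$ is differentiable at $p$. A differentiable concave function has a continuous derivative.
\end{proof}

We call $G$ \emph{rigid} if all pairs of vertices are linked in $E$. We write $p_c$ for the common value of $p_c^0$ and $p_c^1$.

\begin{corollary}\label{cor:theta}
Let $G$ be a rigid $\ZZ^d$-periodic graph with $d\geq2$, and let $p$ be regular. Then the following hold.
\begin{description}
\item[(i)] Almost surely there is at most one infinite cluster.
\item[(ii)] $\theta^0$ and $\theta^1$ are right-continuous at $p$, and they are continuous at $p$ if $p\neq p_c$.
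\end{description}
\end{corollary}
\begin{proof}
We first show that, for every finite $X\subseteq E$, $\cl^0(E\setminus X)$ has a clique containing all but finitely many vertices. For $x\in\ZZ^d$, let $Q_x$ be the set of vertices positioned within $\ell_\infty$-distance $D$ of $x$. Some finite edge set links all pairs in $Q_0$. Translating it, we see that $Q_x$ is a clique of $\cl^0(E\setminus X)$ for every $x$ outside a large cube. For adjacent $x$ and $y$, we have $|Q_x\cap Q_y|\geq D$. The complement of a cube is connected since $d\geq2$, so Proposition~\ref{prop:glue} gives the desired clique.

Let $I$ be the set of vertices $v$ such that, for every finite $X\subseteq E$, $v$ is linked in $\omega\cup(E\setminus X)$ to all but finitely many vertices. By the previous paragraph and Proposition~\ref{prop:glue}, $I$ is a clique of $\cl^1(\omega)$ and contains every infinite wired cluster. Since $p$ is regular, this proves (i).

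At every value of the parameter, translation invariance shows that $I$ is almost surely empty or infinite. Thus $\theta^1$ is the density of $I$. The event $v\in I$ is a decreasing intersection of increasing events, each determined by finitely many edges, so $\theta^1$ is right-continuous. Since $\theta^0\leq\theta^1$ with equality at $p$, $\theta^0$ is right-continuous at $p$ as well.

Both functions vanish below $p_c$, so it remains to prove left-continuity when $p>p_c$. We use the coupling argument of van den Berg and Keane~\cite{BK84}. Give the edges independent uniform labels in $[0,1]$, and let $\omega_q$ consist of the edges with labels below $q$. Fix $p'\in(p_c,p)$. By ergodicity, $\omega_{p'}$ almost surely has an infinite free cluster $W$. It is contained in the unique infinite cluster of $\omega_p$.

If $v$ belongs to the latter cluster, then finitely many edges of $\omega_p$ link $v$ to $D$ other vertices of $W$. These edges lie in $\omega_q$ for some $q\in(p',p)$. By Proposition~\ref{prop:glue}, $v$ is in an infinite free cluster of $\omega_q$. Hence $\theta^0(q)\to\theta^0(p)$ as $q\uparrow p$. The same follows for $\theta^1$ from $\theta^0(q)\leq\theta^1(q)\leq\theta^1(p)=\theta^0(p)$.
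\end{proof}

\section{Lower Bounds for the Gap}\label{sec:lower}

In this section, we prove Theorem~\ref{thm:lower}. Fix $J\geq2$ and put
\[
t=\Bigl\lceil\sqrt{\tfrac32\ln(4J)}\Bigr\rceil\leq4\sqrt{\ln J}.
\]
Choose $H>J$ with $2^{H-1}\geq2t$. Let $T$ be the complete $4$-ary tree with its leaves at level $1$ and its root at level $H$. The edge above a node at level $j$ has capacity $c_j=t2^j$ in each direction.

Each leaf $v$ holds a set $X_v$ of four elements and can absorb two units of flow. Let $E=\bigcup_vX_v$. We declare $F\subseteq E$ independent if one unit of flow from each element of $F$ can be routed and absorbed simultaneously. This defines a matroid $M$, namely a gammoid.

Let $\calP_0$ be the partition into singletons. For $1\leq j\leq J$, let $\calP_j$ consist of the sets of elements below the nodes at level $j$.

\begin{lemma}\label{lmm:tree}
$\calP_0,\dots,\calP_J$ is a $2t$-hierarchy of $M$.
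\end{lemma}
\begin{proof}
Singletons have connectivity at most $1$. Let $X\in\calP_j$ with $j\geq1$, so that $|X|=4^j$. Deleting the tree edge above $X$ lowers each rank by at most $c_j$, and it makes the rank additive over $X$ and $E\setminus X$. Hence $\lambda(X)\leq2c_j=2t\,2^{-j}|X|$.
\end{proof}

\begin{lemma}\label{lmm:largegap}
This hierarchy satisfies $g_J(1/2)\geq1/2$.
\end{lemma}
\begin{proof}
We first describe the closure operator. For $F\subseteq E$, put $s_v=|F\cap X_v|-2$ at each leaf $v$, and $s_v=0$ at the other nodes. By the max-flow min-cut theorem,
\[
r(F)=|F|+\min_{U\subseteq V(T)}\Bigl(c(U)-\sum_{v\in U}s_v\Bigr),
\]
where $c(U)$ is the total capacity of the tree edges leaving $U$. Thus an element $e\notin F$ at a leaf $v_1$ lies in $\cl(F)$ if and only if some minimizer contains $v_1$.

For a tree edge $uw$, consider the minimum contribution to this expression from the edge $uw$ and the branch of $T-uw$ containing $u$. Let $m(u,w)$ be this minimum given $w\notin U$, minus this minimum given $w\in U$. Write $[x]_c=\max\{-c,\min\{x,c\}\}$. Minimizing over whether $u\in U$ gives
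\begin{equation}\label{eq:message}
m(u,w)=\Bigl[s_u+\sum_{u'}m(u',u)\Bigr]_{c},
\end{equation}
where $c$ is the capacity of $uw$ and $u'$ ranges over the neighbors of $u$ other than $w$. When $w$ is the parent of $u$, we call $m(u,w)$ the \emph{message} of $u$.

Let $v_1,\dots,v_H$ be the path from $v_1$ to the root. For $1\leq i<H$, let $Y_i$ be the sum of the messages of the three siblings of $v_i$, and put $m_i=m(v_{i+1},v_i)$. With $m_H=0$, we have
\begin{equation}\label{eq:down}
m_i=[Y_i+m_{i+1}]_{c_i},\qquad\text{and}\qquad e\in\cl(F)\iff s_{v_1}+m_1\geq0.
\end{equation}

The two tests for $e$ at level $J$ use the sets $(\omega\cap X_J(e))-e$ and $(\omega\cup(E\setminus X_J(e)))-e$. The values $Y_1,\dots,Y_{J-1}$ are the same for both sets.

\begin{claim}\label{claim:disagree}
If $|Y_i|\leq c_i$ for all $i<J$, then $e$ passes the wired test and fails the free test.
\end{claim}
\begin{proof}
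In the wired test, all elements outside $X_J(e)$ are present. By induction using \eqref{eq:message}, a node at level $i$ all of whose elements are present has message $\min\{4^i/2,c_i\}$. Hence $Y_i\geq0$ for $i\geq J$, and the choice of $H$ gives $m_{H-1}=c_{H-1}$. If $m_{i+1}=c_{i+1}=2c_i$ and $Y_i\geq-c_i$, then $m_i=c_i$ by \eqref{eq:down}. Thus $m_1=2t$, and $s_{v_1}+m_1\geq-2+2t\geq0$.

In the free test, all elements outside $X_J(e)$ are absent. The same argument with signs reversed gives $m_1=-2t$. Since $e$ itself is absent, $s_{v_1}+m_1\leq1-2t<0$.
\end{proof}

Now let $p=1/2$. Consider a node at level $i$ whose elements lie in $X_J(e)-e$. We claim that its message $y$ is symmetric about $0$ and satisfies
\[
\EE[\exp(xy)]\leq\exp(x^24^i/8)\quad\text{for all }x\in\RR.
\]
Indeed, at a leaf, $s_v$ is a sum of four independent uniform $\pm\frac12$ variables. At any other node, we add four independent messages from the level below. Applying $[\cdot]_c$ preserves symmetry and does not increase $\EE[\cosh(xy)]$, so the claim follows by induction.

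The Chernoff bound now gives $\PP[|Y_i|>c_i]\leq2\exp(-2t^2/3)$ for $i<J$. By Claim~\ref{claim:disagree},
\[
g_J(1/2)\geq1-2J\exp(-2t^2/3)\geq\frac12.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $\kappa\geq2t$, then Lemmas~\ref{lmm:tree} and~\ref{lmm:largegap} suffice. Otherwise, put $k=\lceil2t/\kappa\rceil\leq4t/\kappa$. Add $(k-1)|E|$ coloops to $M$, each forming a singleton part at every level. The result has a $\kappa$-hierarchy of depth $J$, and
\[
g_J(1/2)\geq\frac1{2k}\geq\frac\kappa{8t}\geq\frac\kappa{32\sqrt{\ln J}}.\qedhere
\]
\end{proof}

The gap in Lemma~\ref{lmm:largegap} reflects an actual jump of $\rho$. Applying Lemma~\ref{lmm:shift} on both sides of $1/2$ gives, for $0<\delta\leq\frac12$,
\[
\rho(\tfrac12+\delta)-\rho(\tfrac12-\delta)\geq\frac12-\frac{4t2^{-J}}\delta.
\]
For every fixed $\delta$, the right-hand side tends to $\frac12$ as $J\to\infty$.

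\section{Concluding Remarks}

Theorem~\ref{thm:two} shows that the free and wired clusters agree at the critical probability. It does not decide whether an infinite cluster exists there. It would be interesting to settle this for rigidity in $\RR^3$ on slabs.

Our bound on the gap is optimal for general matroids, but the matroids of Section~\ref{sec:lower} are not given as rigidity matroids of lattices. On a fixed lattice, one can choose the shapes of the parts according to $\omega$, and this may give a faster rate. Is the gap on a $\ZZ^2$-periodic graph bounded by a negative power of the side length?

For $d\geq3$, Theorem~\ref{thm:all} gives a single critical probability for both boundary conditions. We do not know whether it is the limit of the critical probabilities of slabs, as it is for connectivity~\cite{GM90}.

\end{document}
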